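\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\Po}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\bh}{\mathbf h}
\newcommand{\bd}{\mathbf d}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{{g\ell}}
\newcommand{\tk}{\widetilde{k}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Cohomology of powers of the adjoint representation]{Stable cohomology of $\GL(\bF_q)$ with coefficients in powers of the adjoint representation}
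\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Poincar\'e series of $\coh^*(\GL(k),S^*(\gl)\otimes\Lambda^*(\gl))$ for every finite field $k$. This is the example which motivated Franjou and Friedlander's study of bifunctor cohomology. More generally, we express $\coh^*(\GL(k),A(\gl))$ in terms of invariants of matrices for every strict polynomial functor $A$, with no restriction on its degree, and we evaluate the answer for all tensor products of symmetric, exterior and divided powers. We also obtain the corresponding rational cohomology, and the dimensions of the Hochschild cohomology groups of the Schur algebras $S(n,d)$, $n\geq d$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $k$ be a finite field with $q=p^e$ elements, and let $A$ be a strict polynomial functor of degree $d$ in the sense of \cite{FS}. In each degree, the cohomology of the finite group $\GL(n,k)$ with coefficients in $A(\gl_n)$ is independent of $n$ for $n$ large. We write $\coh^*(\GL(k),A(\gl))$ for its stable value. Products of symmetric and exterior powers are of particular interest, because they make up the second page of a spectral sequence converging to the cohomology of $\GL(\Z/p^2\Z)$ \cite{EF}. With this example in view, Franjou and Friedlander introduced the cohomology of strict polynomial bifunctors and proved \cite[Theorem 8.2]{FF} that
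\begin{equation}\label{old}
\coh^s(\GL(k),A(\gl))\cong\coh^s_\Po(\GL,A^{(r)})\qquad\text{if } d\leq q \text{ and } r\gg0 .
\end{equation}
They evaluated the right hand side for $S^d$ and $\Lambda^d$ when $d<p$ and when $d=p=2$.

Three later advances bear on the question. Touz\'e \cite{T1} computed the right hand side of (\ref{old}) for all products of symmetric powers, which settles these coefficients as long as $d\leq q$. Following ideas of Cha{\l}upnik \cite{Ch}, he then showed that the Frobenius twist can be exchanged for a graded parameter \cite{T3} (see also \cite{T6}). For exterior and divided powers, this leaves the untwisted cohomology to be found. Finally, Djament and Touz\'e \cite{DT1,DT2} extended to small fields the comparison theorem of \cite{FFSS} on which (\ref{old}) rests. Their answer is the generic homology of functors in which several different Frobenius twists are mixed. To our knowledge, $\coh^*(\GL(k),\Lambda^d(\gl))$ has not been determined for general $d$, even over large fields, nor has $\coh^*(\GL(k),S^d(\gl))$ for general $d>q$.

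In this paper we remove the restrictions on both $q$ and $p$. Let $\cO(U)$ be the algebra of invariants of the algebraic group $\GL_n$ in $S^*(\gl_n\otimes U)$, for $n$ large, and put
\[
\cO_q(U)=\bigotimes_{(h_1,\dots,h_m)}\cO\bigl(U^{(h_1e)}\otimes\cdots\otimes U^{(h_me)}\bigr),
\]
where $(h_1,\dots,h_m)$ runs over the primitive necklaces of integers with minimum $0$. Let $E_\infty$ be one-dimensional in each even non-negative degree and zero otherwise. Theorem \ref{main} asserts that, for all $q$ and all $A$,
\[
\coh^*(\GL(k),A(\gl))\cong\Ext^*_\Po\bigl(A^\#,\cO_q(E_\infty\otimes-)\bigr).
\]
For $d\leq q$ only the necklace $(0)$ contributes, and one recovers (\ref{old}). The other necklaces measure the failure of (\ref{old}) for $d>q$.

In Theorem \ref{series} we evaluate these $\Ext$ groups, by means of an explicit product formula, for every tensor product of symmetric, exterior and divided powers. For symmetric powers the formula reduces to
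\[
\sum_{s,d}\dim\coh^s(\GL(k),S^d(\gl))\,t^sx^d=
\prod_{N\geq1,\ q\nmid N}\Bigl(1-\sum_{h\geq0}\frac{x^{Nq^h}}{1-t^{2Nq^h}}\Bigr)^{-1}.
\]
For exterior and divided powers, its factors are Poincar\'e series of Eilenberg--Mac\,Lane spaces. The same theorem gives the rational cohomology for every twist $r\geq0$. In particular, it gives the dimensions of all the groups $\coh^*_\Po(\GL,\Gamma^{d(1)})$, which contain the universal classes of \cite{T2}. Our results are additive: we determine neither cup products nor the differentials of the spectral sequence for $\GL(\Z/p^2\Z)$.

In \S1, we set up rules for adding and removing variables in the cohomology of multifunctors. In \S2, we pass from the finite group to strict polynomial bifunctors by the change of field method of \cite{FFSS} and \cite{DT1,DT2}. These two sections adapt known techniques. The first new step is taken in \S3, where we separate the mixed twists by spreading the bifunctor over a de Bruijn graph, on which only disjoint cycles carry cohomology. The second is taken in \S4, where we compute the Dold--Puppe derived functors of $\cO$. The product formula is proved in \S5, and \S6 contains applications and examples. We refer to \cite{FF} in its arXiv version, counting its introduction as \S0.

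\section{Cohomology of strict polynomial multifunctors}

In this section $k$ is any field of characteristic $p$. We write $V^\#$ for the dual of a vector space, $\Po_d$ for the category of strict polynomial functors homogeneous of degree $d$, and $F^\#(V)=F(V^\#)^\#$. For a finite dimensional vector space $P$, the functor $S^d(P\otimes-)$ is injective, and for $F$ in $\Po_d$ there are natural isomorphisms \cite[2.10]{FS}
\begin{equation}\label{yoneda}
\Hom_\Po(F^\#,S^d(P\otimes-))\cong F(P)\cong\Hom_\Po(S^d(P\otimes-)^\#,F).
\end{equation}

By a \emph{multifunctor} we mean a strict polynomial functor of bounded degree in finitely many variables, each of them covariant or contravariant. Every multifunctor is the sum of its multihomogeneous components, and there is no $\Ext$ between components of different multidegrees. The K\"unneth formula holds for external tensor products $\boxtimes$. Since Schur algebras have finite global dimension (see \cite{Tot}), every multifunctor has a finite resolution by summands of finite sums of external tensor products of injective functors.

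Let $\gl(V,W)=\Hom_k(V,W)$. For a bifunctor $B$, contravariant in $V$ and covariant in $W$, we put
\[
\coh^*_\Po(B)=\Ext^*(\Gamma^*\gl,B)=\bigoplus_\nu\Ext^*(\Gamma^\nu\gl,B),
\]
and $B^{(r)}(V,W)=B(V^{(r)},W^{(r)})$. Thus $\coh^*_\Po(\GL,A^{(r)})=\coh^*_\Po((A\circ\gl)^{(r)})$ in the notation of \cite{FF}. By \cite[Theorem 1.5]{FF}, if $B$ has bidegree $(\nu,\nu)$ and $n\geq\nu$, then $\coh^*_\Po(B)$ is the rational cohomology of $\GL_n$ with coefficients in $B(k^n,k^n)$. By the same theorem,
\begin{equation}\label{sep}
\coh^*_\Po\bigl(F(V^\#)\otimes G(W)\bigr)\cong\Ext^*_\Po(F^\#,G).
\end{equation}

For $0\leq r\leq\infty$, let $E_r$ be the graded vector space equal to $k$ in the degrees $2b$, $0\leq b<p^r$, and to zero elsewhere. We regard a grading as an action of the multiplicative group, so that a strict polynomial functor evaluated on a graded space is again graded. For example, the twist $(-)^{(j)}$ multiplies degrees by $p^j$. The $\Ext$ groups with values in a graded multifunctor always carry the total degree.

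\begin{defn}
Fix $A$ in $\Po_d$. Let $Z$ be a finite set, whose elements we call vertices. A \emph{multifunctor on $Z$} has a contravariant variable $V_z$ and a covariant variable $W_z$ for each $z\in Z$, and one further covariant variable $U$. For such a multifunctor $T$, we set
\[
\coh^*_A(Z;T)=\Ext^*\Bigl(A^\#(U)\otimes\bigotimes_{z\in Z}\Gamma^*\gl(V_z,W_z),\ T\Bigr).
\]
\end{defn}

In particular, $\coh^*_A(\emptyset;T)=\Ext^*_\Po(A^\#,T)$. We denote by $\coh^i_z(T)$ the multifunctor on $Z\setminus z$ obtained by applying $\coh^i_\Po$ in the variables $(V_z,W_z)$.

\begin{lemma}\label{elim}
\textup{(a)} If $\coh^i_z(T)=0$ for $i>0$, then $\coh^*_A(Z;T)\cong\coh^*_A(Z\setminus z;\coh^0_z(T))$.

\textup{(b)} For any bifunctor $B$, we have $\coh^*_A(\{z\};S^d(B\otimes U))\cong\coh^*_\Po(A\circ B)$.
\end{lemma}

\begin{proof}
The functor $\coh^0_z$ is right adjoint to the exact functor $-\boxtimes\Gamma^*\gl$, so it preserves injectives. Its derived functors are the $\coh^i_z$, because an injective multifunctor remains injective when some of its variables are evaluated. The spectral sequence of a composite functor gives (a). The same argument in the variable $U$ gives (b): indeed $S^d(B\otimes U)$ is injective in $U$, and $\Hom_\Po(A^\#,S^d(B\otimes-))=A\circ B$ by (\ref{yoneda}).
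\end{proof}

The next lemma replaces one vertex by several. It formalizes a manipulation used in \cite[\S6]{FF}. Variables which are not affected are omitted from the notation.

\begin{lemma}\label{split}
Let $Z'$ be obtained from $Z$ by replacing $z$ with $z_1,\dots,z_l$, where $l\geq1$. For any multifunctor $T(V;W_1,\dots,W_l)$, we have
\[
\coh^*_A\bigl(Z;T(V_z;W_z,\dots,W_z)\bigr)\cong
\coh^*_A\bigl(Z';T(V_{z_1}\oplus\cdots\oplus V_{z_l};W_{z_1},\dots,W_{z_l})\bigr).
\]
\end{lemma}

\begin{proof}
Precomposition with the sum and precomposition with the diagonal are exact and adjoint on both sides \cite[Proposition 1.7]{FF}. Adjunction in $W_z$ separates the covariant variables of $T$, and replaces $\Gamma^*\gl(V_z,W_z)$ by
\[
\Gamma^*\gl\Bigl(V_z,\bigoplus_iW_{z_i}\Bigr)\cong\bigotimes_i\Gamma^*\gl(V_z,W_{z_i}).
\]
The right hand side is the restriction of $\bigotimes_i\Gamma^*\gl(V_{z_i},W_{z_i})$ to the diagonal in the contravariant variables. Adjunction in $V_z$ concludes the proof.
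\end{proof}

To remove a vertex, we use the following theorem of Touz\'e. It is the bifunctor version of a theorem of Cha{\l}upnik \cite{Ch}.

\begin{thm}[{\cite[\S\S3.1--3.2]{T3}}]\label{collapse}
For a bifunctor $B$ of bidegree $(\nu,\nu)$, there is a first quadrant spectral sequence, natural in $B$, which converges to $\coh^{i+j}_\Po(B^{(r)})$ and has second page $\coh^i_\Po(B(V,E_r\otimes W)^j)$. It degenerates at the second page.
\end{thm}

We need to apply this in the presence of other variables.

\begin{prop}\label{untwist}
For any multifunctor $T$ on $Z$, any $z\in Z$ and any integer $r\geq0$,
\[
\coh^*_A\bigl(Z;T(V_z^{(r)},W_z^{(r)})\bigr)\cong\coh^*_A\bigl(Z;T(V_z,E_r\otimes W_z)\bigr).
\]
\end{prop}

\begin{proof}
We may assume that $T$ has bidegree $(\nu,\nu)$ at $z$, since components of unequal degrees contribute to neither side. Let $G_j$ be the summand of degree $-j$ of $\Gamma^\nu\gl(V,E_r^\#\otimes W)$. Precomposition with $E_r^\#\otimes-$ and precomposition with $E_r\otimes-$ are exact and adjoint. Hence, for any multifunctor $M$ of the other variables,
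\begin{equation}\label{param}
\Ext^i(M\boxtimes G_j,T)\cong\Ext^i\bigl(M\boxtimes\Gamma^\nu\gl,T(V_z,E_r\otimes W_z)^j\bigr).
\end{equation}
In particular, the edge homomorphism of Theorem \ref{collapse} is a natural map
\[
\eta_B:\coh^j_\Po(B^{(r)})\to\Hom(G_j,B).
\]
It is surjective by degeneration, and it is bijective if $B$ is injective. Choose a class $\gamma_j\in\coh^j_\Po(G_j^{(r)})$ which lifts the identity of $G_j$. By naturality, $f\mapsto f^{(r)}_*\gamma_j$ is a section of $\eta_B$. It is therefore bijective if $B$ is injective.

Twisting at $z$, followed by Yoneda product with the classes $M\boxtimes\gamma_j$, defines maps
\[
\bigoplus_j\Ext^{s-j}(M\boxtimes G_j,T)\to
\Ext^s\bigl(M\boxtimes\Gamma^{\nu p^r}\gl,T(V_z^{(r)},W_z^{(r)})\bigr).
\]
They are natural in $T$ and commute with connecting homomorphisms. By the K\"unneth formula and the preceding paragraph, they are bijective when $T$ is an external tensor product of injectives. By the five lemma and induction on the length of an injective resolution, they are bijective for all $T$. Now apply (\ref{param}).
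\end{proof}

\begin{defn}
We set $\cO^\nu(U)=\coh^0_\Po(S^\nu(\gl\otimes U))$ and $\cO=\bigoplus_\nu\cO^\nu$. Thus $\cO^\nu$ is the object of $\Po_\nu$ given by $\cO^\nu(U)=S^\nu(\gl_n\otimes U)^{\GL_n}$ for $n\geq\nu$.
\end{defn}

The module $S^\nu(\gl_n\otimes U)$ has a good filtration \cite{Do1}, so that
\begin{equation}\label{acyclic}
\coh^i_\Po(S^\nu(\gl\otimes U))=0\qquad\text{for } i>0.
\end{equation}
This vanishing is also the case $r=0$ of \cite[Th\'eor\`eme 1.1]{T1}.

\begin{prop}\label{contract}
Let $z\in Z$, and let $P,P'$ be (possibly graded) multifunctors on $Z\setminus z$. Let $F$ be such a multifunctor with one extra covariant variable, in which it is homogeneous of degree $\nu$. Then:
\begin{enumerate}
\item[(a)] for $T=F(V_z^{(r)\#})\otimes S^\nu(W_z^{(r)}\otimes P)$, we have
\[
\coh^*_A(Z;T)\cong\coh^*_A\bigl(Z\setminus z;F(E_r\otimes P)\bigr);
\]
\item[(b)] for $T=S^\nu(V_z^{(r)\#}\otimes W_z^{(r)}\otimes P)\otimes P'$, we have
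\[
\coh^*_A(Z;T)\cong\coh^*_A\bigl(Z\setminus z;\cO^\nu(E_r\otimes P)\otimes P'\bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Proposition \ref{untwist} removes the twist at $z$ and replaces $P$ by $E_r\otimes P$. Lemma \ref{elim}(a) then applies, by (\ref{sep}) and (\ref{yoneda}) in the first case and by (\ref{acyclic}) in the second.
\end{proof}

Lemma \ref{elim}(b) and Proposition \ref{contract}(b) give the following restatement of Touz\'e's results.

\begin{cor}\label{rational}
For $A$ in $\Po_d$ and any integer $r\geq0$,
\[
\coh^*_\Po(\GL,A^{(r)})\cong\Ext^*_\Po\bigl(A^\#,\cO^d(E_r\otimes-)\bigr).
\]
\end{cor}

\section{Change of field for bifunctor cohomology}

For a finite field $K$, let $\V_K$ be the category of finite dimensional $K$-vector spaces. For an ordinary bifunctor $B$ from $\V_K^{op}\times\V_K$ to $K$-vector spaces, put $\coh^*_\F(B)=\Ext^*(K[\gl],B)$. We take the following results as our starting point.

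\begin{thm}[{\cite[Theorems 7.4, 7.7 and 3.3]{FF}}]\label{ff}
Let $B$ be a strict polynomial bifunctor of bidegree $(d,d)$ over a finite field $K$.
\begin{enumerate}
\item[(a)] $\coh^*_\F(B)$ is isomorphic to the stable group cohomology $\coh^*(\GL(K),B)$.
\item[(b)] If $d\leq|K|$, then for each $s$ we have $\coh^s_\F(B)\cong\coh^s_\Po(B^{(r)})$ for all large $r$.
\end{enumerate}
\end{thm}

In this section and the next, $k$ has $q=p^e$ elements and $d\geq1$. We shall apply (b) over an extension of $k$. Djament and Touz\'e remove the bound on the degree for functors of one variable in the same manner \cite[\S3]{DT2}. The following lemma puts the result in the form that we need.

\begin{lemma}\label{carry}
Let $d_{-d},\dots,d_d$ be non-negative integers with sum $d$. If $\sum_id_iq^i=d$ in $\Z/(q^{2d+1}-1)$, then $\sum_id_iq^i=d$ in $\Z[1/q]$.
\end{lemma}

\begin{proof}
Place $d_i$ counters at the position $i\in\Z/(2d+1)$. As long as some position holds at least $q$ counters, replace $q$ of them by one counter at the next position. Such a move preserves the residue of the sum and lowers the number of counters, so there are at most $d-1$ moves.

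At the end, every position holds fewer than $q$ counters and some position is empty. Numbering the positions $0,\dots,2d$, we read the base $q$ expansion of an integer which is less than $q^{2d+1}-1$ and congruent to $d$. This integer is $d$, so the final counters lie in positions $0,\dots,d-1$. A move from position $d$ to position $-d$ would have to be followed by at least $d$ further moves, so no such move occurs. All other moves preserve the rational number $\sum_{|i|\leq d}d_iq^i$.
\end{proof}

\begin{prop}\label{field}
Let $B$ be a strict polynomial bifunctor of bidegree $(d,d)$ over $k$. For each $s$ and all large $r$,
\[
\coh^s(\GL(k),B)\cong\coh^s_\Po\Bigl(B\Bigl(\bigoplus_{|i|\leq d}V^{(r+ie)},W^{(r)}\Bigr)\Bigr).
\]
\end{prop}

\begin{proof}
Let $K/k$ be an extension of degree $2d+1$. Extension of scalars $\iota:\V_k\to\V_K$ and restriction of scalars $\rho:\V_K\to\V_k$ are adjoint on both sides. So are the exact functors given by precomposition with them. Let $B_K$ be the base change of $B$. Working with functors to $K$-vector spaces, we apply adjunction first in $W$ and then in $V$:
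\begin{align*}
K\otimes_k\coh^*_\F(B)
&\cong\Ext^*_{\V_k^{op}\times\V_k}\bigl(K[\Hom_k(V,W)],B_K(\iota V,\iota W)\bigr)\\
&\cong\Ext^*_{\V_k^{op}\times\V_K}\bigl(K[\Hom_K(\iota V,W)],B_K(\iota V,W)\bigr)\\
&\cong\Ext^*_{\V_K^{op}\times\V_K}\bigl(K[\Hom_K(V,W)],B_K(\iota\rho V,W)\bigr).
\end{align*}
By Galois theory, $\iota\rho V\cong\bigoplus_{|i|\leq d}V^{(ie)}$; negative twists make sense for ordinary functors. Write $B_K(\bigoplus_iV_i,W)$ as the sum of its components of multidegree $\bd=(d_i)$ in the $V_i$, and substitute $V_i=V^{(ie)}$. This gives a decomposition $B_K(\iota\rho V,W)=\bigoplus_\bd B_\bd(V,W)$.

For $\lambda\in K^\times$, the pair of homotheties $(\lambda^{-1},\lambda)$ acts naturally on all bifunctors. It acts trivially on $K[\gl]$, and by the scalar $\lambda^{d-\sum d_iq^i}$ on $B_\bd$. By Lemma \ref{carry}, $\coh^*_\F(B_\bd)$ therefore vanishes unless $\sum d_iq^i=d$.

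For $r\geq de$, the bifunctor $B_\bd^{(r)}$ is strict polynomial, of bidegree $(p^r\sum d_iq^i,\,p^rd)$. So $\coh^*_\Po(B_\bd^{(r)})$ also vanishes unless $\sum d_iq^i=d$.

Suppose that $\sum d_iq^i=d$. Twisting both variables is a self-equivalence of the category of ordinary bifunctors which fixes $K[\gl]$, whence $\coh^*_\F(B_\bd)\cong\coh^*_\F(B_\bd^{(de)})$. The bidegree of $B_\bd^{(de)}$ is $(dq^d,dq^d)$, and $dq^d<|K|$. Theorem \ref{ff}(b) gives $\coh^s_\F(B_\bd)\cong\coh^s_\Po(B_\bd^{(r)})$ for all large $r$.

Now sum over $\bd$. By Theorem \ref{ff}(a) and base change for $\coh^*_\Po$ \cite[Proposition 3.1]{FF}, the two sides of the asserted isomorphism have the same finite dimension.
\end{proof}

\section{Cohomology of $\GL(k)$ as Ext of strict polynomial functors}

A \emph{necklace} in a set $L$ is a non-empty finite word in $L$, taken up to rotation. It is \emph{primitive} if it is not a power of a shorter word.

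\begin{defn}
Let $\mathcal N$ be the set of primitive necklaces $\bh=(h_1,\dots,h_m)$ of integers such that $\min_jh_j=0$. For $\bh\in\mathcal N$, put
\[
U^{[\bh]}=U^{(h_1e)}\otimes\cdots\otimes U^{(h_me)},
\]
a strict polynomial functor of $U$ of degree $\|\bh\|=\sum_jq^{h_j}$. We set
\[
\cO_q(U)=\bigotimes_{\bh\in\mathcal N}\cO(U^{[\bh]}).
\]
Its component $\cO_q^d(U)$ of degree $d$ is the finite sum of the functors $\bigotimes_\bh\cO^{\nu_\bh}(U^{[\bh]})$, over the families of non-negative integers $(\nu_\bh)$ with $\sum\nu_\bh\|\bh\|=d$.
\end{defn}

This section is devoted to the following theorem.

\begin{thm}\label{main}
Let $k$ be a finite field with $q$ elements, and let $A$ be a strict polynomial functor, homogeneous of any degree $d\geq1$. There is an isomorphism of graded vector spaces
\[
\coh^*(\GL(k),A(\gl))\cong\Ext^*_\Po\bigl(A^\#,\cO_q^d(E_\infty\otimes-)\bigr).
\]
\end{thm}

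Let $L=\{-d,\dots,d\}$ and fix $r\geq de$. To a finite quiver $\Delta$ whose arrows $\alpha$ carry labels $i(\alpha)\in L$, we attach the following multifunctor on its set of vertices:
\[
T_\Delta=S^d\Bigl(\bigoplus_\alpha M_\alpha\Bigr),\qquad
M_\alpha=V_z^{(r+i(\alpha)e)\#}\otimes W_{z'}^{(r)}\otimes U\quad\text{for }\alpha:z\to z'.
\]
We omit the set of vertices from the notation $\coh^*_A$.

Let $\Delta_N$ be the de Bruijn quiver. Its vertices are the words of length $N$ in $L$, and its arrows are the words of length $N+1$. The arrow $i_0\cdots i_N$ goes from $i_0\cdots i_{N-1}$ to $i_1\cdots i_N$ and has label $i_N$. Every doubly infinite sequence in $L$ is the sequence of labels of exactly one doubly infinite path in $\Delta_N$. Hence closed paths, up to rotation, correspond bijectively to necklaces in $L$.

The quiver $\Delta_0$ has one vertex and one loop for each label. By Proposition \ref{field} and Lemma \ref{elim}(b),
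\begin{equation}\label{start}
\coh^s(\GL(k),A(\gl))\cong\coh^s_A(T_{\Delta_0})\qquad\text{for } r\gg0 .
\end{equation}
The passage from $\Delta_0$ to $\Delta_N$ is known in symbolic dynamics as the higher block presentation \cite{LM}. It does not change the cohomology.

\begin{lemma}\label{block}
For every $N\geq0$, we have $\coh^*_A(T_{\Delta_N})\cong\coh^*_A(T_{\Delta_{N+1}})$.
\end{lemma}

\begin{proof}
At each vertex $z$ of $\Delta_N$, apply Lemma \ref{split} with one copy of $W_z$ for each arrow ending at $z$. The new vertices are the arrows of $\Delta_N$, that is, the vertices of $\Delta_{N+1}$. Since Frobenius twists are additive, the summand $M_\alpha$ for $\alpha:z\to z'$ becomes
\[
\bigoplus_{\beta\text{ ending at }z}V_\beta^{(r+i(\alpha)e)\#}\otimes W_\alpha^{(r)}\otimes U.
\]
The composable pairs $(\beta,\alpha)$, labelled by $i(\alpha)$, are the arrows of $\Delta_{N+1}$.
\end{proof}

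The advantage of $\Delta_d$ over $\Delta_0$ is that its short cycles do not meet. The proof is the classical counting argument of Morse and Hedlund \cite{MH}.

\begin{lemma}\label{cycles}
Let $\Sigma$ be a non-empty subquiver of $\Delta_d$ with at most $d$ arrows, in which every vertex has an incoming arrow and an outgoing arrow. Then $\Sigma$ is a disjoint union of simple oriented cycles.
\end{lemma}

\begin{proof}
Say that a word \emph{occurs} if it is a block of consecutive labels of a doubly infinite path in $\Sigma$. The vertices and arrows of $\Sigma$ are exactly the occurring words of lengths $d$ and $d+1$. Let $\kappa(j)$ be the number of occurring words of length $j$. Every occurring word can be extended on either side, so
\[
1=\kappa(0)\leq\kappa(1)\leq\cdots\leq\kappa(d+1)\leq d.
\]
Thus $\kappa(j)=\kappa(j+1)$ for some $j\leq d$. Each occurring word of length $j$ then has exactly one occurring extension by one letter on the right, and exactly one on the left. The same follows for words of length $d$, by considering their last and first $j$ letters. So each vertex of $\Sigma$ has exactly one outgoing arrow and one incoming arrow in $\Sigma$.
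\end{proof}

We expand $T_{\Delta_d}=\bigoplus_\delta T_\delta$, where $T_\delta=\bigotimes_\alpha S^{\delta(\alpha)}(M_\alpha)$ and $\delta$ runs over the functions from arrows to non-negative integers with sum $d$. Call $\delta$ \emph{balanced} if, at every vertex $z$,
\begin{equation}\label{balance}
\sum_{\alpha\text{ ending at }z}\delta(\alpha)=\sum_{\alpha\text{ starting at }z}q^{i(\alpha)}\delta(\alpha).
\end{equation}
This says that $T_\delta$ has the same degree in $W_z$ as in $V_z$. Consequently $\coh^*_A(T_\delta)=0$ unless $\delta$ is balanced.

For $\bh\in\mathcal N$, let $C_\bh$ be the closed path $\alpha_1,\dots,\alpha_m$ in $\Delta_d$ with labels $i(\alpha_j)=h_{j-1}-h_j$, indices being read modulo $m$.

\begin{lemma}\label{balanced}
Balanced functions correspond bijectively to families $(\nu_\bh)_{\bh\in\mathcal N}$ of non-negative integers with $\sum\nu_\bh\|\bh\|=d$. The function corresponding to $(\nu_\bh)$ is supported on the paths $C_\bh$ with $\nu_\bh>0$. These are disjoint simple cycles, and the function has value $\nu_\bh q^{h_j}$ on the $j$-th arrow of $C_\bh$.
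\end{lemma}

\begin{proof}
Taking successive differences is a bijection from necklaces of integers with minimum $0$ to necklaces of integers with sum $0$, and it preserves primitivity in both directions.

Let $\delta$ be balanced. By (\ref{balance}), Lemma \ref{cycles} applies to its support. Let $\alpha_1,\dots,\alpha_m$ be one of the resulting cycles. Since it is simple, its labels form a primitive necklace. Along the cycle, (\ref{balance}) reads $\delta(\alpha_{j-1})=q^{i(\alpha_j)}\delta(\alpha_j)$. So the labels have sum $0$, the cycle is $C_\bh$ for a unique $\bh\in\mathcal N$, and $\delta(\alpha_j)=\nu_\bh q^{h_j}$, where $\nu_\bh$ is the least value of $\delta$ on the cycle.

Conversely, let $(\nu_\bh)$ be given. If $\nu_\bh>0$, then $0\leq h_j\leq d$, so the labels of $C_\bh$ do lie in $L$. These paths have total length at most $d$, so by Lemma \ref{cycles} their union is a disjoint union of simple cycles. Each $C_\bh$ runs around one of these cycles, and only once because its necklace of labels is primitive. Distinct $\bh$ have distinct necklaces of labels, hence give distinct cycles. The stated values define a balanced function.
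\end{proof}

\begin{prop}\label{onecycle}
If the balanced function $\delta$ corresponds to $(\nu_\bh)$, then
\[
\coh^*_A(T_\delta)\cong\Ext^*_\Po\Bigl(A^\#,\bigotimes_\bh\cO^{\nu_\bh}\bigl((E_r\otimes-)^{[\bh]}\bigr)\Bigr).
\]
\end{prop}

\begin{proof}
Vertices outside the support may be dropped, since $T_\delta$ does not depend on their variables. We remove the cycles one after another. As they are disjoint, the factors coming from the other cycles play no part in the removal of a given one.

Consider $C_\bh$, with arrows $\alpha_j:z_{j-1}\to z_j$ and $z_0=z_m$, numbered so that $h_0=h_m=0$. Put $\nu=\nu_\bh$. We claim that, for $j=m-1,\dots,0$, one may remove the vertices $z_{j+1},\dots,z_{m-1}$ without changing $\coh^*_A$, provided that the factors of $T_\delta$ attached to $\alpha_{j+1},\dots,\alpha_m$ are replaced by the single factor
\begin{equation}\label{induct}
S^\nu\Bigl(V_{z_j}^{(r+h_je)\#}\otimes W_{z_m}^{(r)}\otimes U\otimes\bigotimes_{l=j+1}^{m-1}(E_r\otimes U)^{(h_le)}\Bigr).
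\end{equation}
For $j=m-1$, this is the factor attached to $\alpha_m$. Assume the claim for some $j\geq1$. The variable $V_{z_j}$ appears only in (\ref{induct}). Because $h_j\geq0$, this factor is a strict polynomial functor of $V_{z_j}^{(r)\#}$, of degree $\nu q^{h_j}$. The variable $W_{z_j}$ appears only in the factor attached to $\alpha_j$, which is
\[
S^{\nu q^{h_j}}(W_{z_j}^{(r)}\otimes P),\qquad P=V_{z_{j-1}}^{(r+(h_{j-1}-h_j)e)\#}\otimes U.
\]
Proposition \ref{contract}(a) removes $z_j$ and this factor, and replaces $V_{z_j}^{(r+h_je)\#}$ in (\ref{induct}) by
\[
(E_r\otimes P)^{(h_je)}=V_{z_{j-1}}^{(r+h_{j-1}e)\#}\otimes(E_r\otimes U)^{(h_je)}.
\]
This proves the claim for $j-1$.

For $j=0$, we have $z_0=z_m$ and $h_0=0$. Proposition \ref{contract}(b) removes this last vertex and replaces (\ref{induct}) by $\cO^\nu((E_r\otimes U)^{[\bh]})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
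Lemmas \ref{block} and \ref{balanced} and Proposition \ref{onecycle} give
\[
\coh^*_A(T_{\Delta_0})\cong\coh^*_A(T_{\Delta_d})\cong\Ext^*_\Po\bigl(A^\#,\cO_q^d(E_r\otimes-)\bigr)
\]
for every $r\geq de$. In total degrees less than $2p^r$, we may replace $E_r$ by $E_\infty$. The theorem now follows from (\ref{start}).
\end{proof}

\begin{rem}
Every $\bh\in\mathcal N$ other than $(0)$ has $\|\bh\|\geq q+1$. So $\cO_q^d=\cO^d$ for $d\leq q$, and Theorem \ref{main} then reduces to (\ref{old}) by Corollary \ref{rational}. For each $d>q$, the functor $\cO_q^d$ has the additional summand $\cO^{d-q-1}(U)\otimes U\otimes U^{(e)}$. Hence (\ref{old}) fails for $A=S^d$, already for $s=0$.
\end{rem}

\section{Derived functors of the algebra of matrix invariants}

In this section $k$ is a perfect field of characteristic $p$. For a pointed set or pointed simplicial set $X$, we write $\tk[X]=k[X]/k[*]$. We let $\bS^i$ be the quotient of the standard $i$-simplex by its boundary, and $\bS^0$ the set with two points.

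The answer will be expressed by means of the classical series
\[
P_i(y,x)=\sum_{a,b}\dim\pi_aS^b(\tk[\bS^i])\,y^ax^b .
\]
We have $P_0=(1-x)^{-1}$. For $i\geq1$, $P_i$ is the Poincar\'e series of the mod $p$ homology of $K(\Z,i)$, refined by weight. It is given by Cartan's computation (\cite{C}; see \cite{T5} for the weights), which may be stated for all $p$ as follows. Define series $f_i=\sum f_i^{a,b}y^ax^b$ and $g_i=\sum g_i^{a,b}y^ax^b$ by $f_1=yx$, $g_1=0$ and
\[
f_{i+1}=y\sum_{j\geq0}g_i(y^{p^j},x^{p^j}),\qquad
g_{i+1}=yf_i+y^2\sum_{j\geq1}g_i(y^{p^j},x^{p^j}).
\]
Then
\[
P_i(y,x)=\prod_{a,b}\frac{(1+y^ax^b)^{f_i^{a,b}}}{(1-y^ax^b)^{g_i^{a,b}}}.
\]
For instance, $P_1=1+yx$ and $P_2=(1-y^2x)^{-1}$.

For $N\geq1$, let $N'$ be the largest divisor of $N$ which is prime to $p$. For $n\geq0$, we set
\begin{equation}\label{Pi}
\Pi_n(y,x)=\prod_{\substack{N\geq1\\ n(N'-1)\text{ even}}}\ \prod_{i=nN'}^{nN}P_i(y,x^N).
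\end{equation}

\begin{thm}\label{derived}
Let $X=\bS^{n_1}\wedge\cdots\wedge\bS^{n_l}$ and $n=n_1+\cdots+n_l$. Then
\[
\sum_{a,b}\dim\pi_a\cO^b(\tk[X])\,y^ax^b=\Pi_n(y,x).
\]
\end{thm}

\subsection{Generators and indecomposables}

Let $X$ be a finite pointed set. By means of the trace form, $S^*(\gl_n\otimes\tk[X])$ is the algebra of polynomial functions of a family of matrices indexed by $X$, the matrix at the base point being zero. For a necklace $w$ in $X$, let $\sigma_j(w)$ be the trace of the $j$-th exterior power of the corresponding product of matrices. We use Donkin's description of the stable invariants.

\begin{thm}[{\cite{Do1,Do2}; see also \cite{DP}}]\label{donkin}
The algebra $\cO(\tk[X])$ is the polynomial algebra on the elements $\sigma_j(w)$, where $j\geq1$ and $w$ runs over the primitive necklaces in $X\setminus *$.
\end{thm}

We call the grading $\cO=\bigoplus\cO^N$ the \emph{weight}; the generator $\sigma_j(w)$ has weight $j|w|$, where $|w|$ is the length of $w$. Block sum of matrices defines a coproduct, natural in $X$, which sends $\sigma_j(w)$ to $\sum_{a+b=j}\sigma_a(w)\otimes\sigma_b(w)$. Thus $\cO(\tk[X])$ is a commutative and cocommutative Hopf algebra.

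For an augmented algebra $R$, we write $\ol R$ for the augmentation ideal and $QR=\ol R/\ol R^2$. Let $C_N$ be the cyclic group of order $N$. The next lemma is a dual form of the description of Witt vectors with coefficients by cyclic powers (compare \cite{DKNP}).

\begin{lemma}\label{indec}
The component of weight $N$ of $Q\cO(\tk[X])$ is isomorphic to the space of invariants $\tk[X^{\wedge N}]^{C_N}$, naturally in the pointed set $X$.
\end{lemma}

\begin{proof}
Let $\epsilon_j(w)$ be the class of $(-1)^{j-1}\sigma_j(w)$. For $w$ primitive with $j|w|=N$, send $\epsilon_j(w)$ to the sum of the $|w|$ distinct rotations of the word $w^j$. By Theorem \ref{donkin}, this takes a basis to a basis.

In the ring of symmetric functions over $\Z$, Newton's formula gives $p_j\equiv(-1)^{j-1}je_j$ modulo decomposables. Raising the variables to the $l$-th power is a ring endomorphism which takes $p_j$ to $p_{jl}$. As the indecomposables are torsion free, it takes $(-1)^{j-1}e_j$ to $l(-1)^{jl-1}e_{jl}$ modulo decomposables. Evaluating on eigenvalues, we obtain $\epsilon_j(v^l)=l\,\epsilon_{jl}(v)$.

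Now let $f$ be a pointed map. If $f(w)$ contains the base point, then $f$ annihilates both $\epsilon_j(w)$ and the sum of rotations of $w^j$. Otherwise $f(w)=v^l$ with $v$ primitive. Then $f$ takes $\epsilon_j(w)$ to $l\,\epsilon_{jl}(v)$, and it takes the sum of the distinct rotations of $w^j$ to $l$ times the sum of the distinct rotations of $v^{jl}$. This proves naturality.
\end{proof}

\subsection{Simplicial Hopf algebras}

Let $\mathcal H$ be the category of commutative and cocommutative Hopf algebras over $k$ which are graded by weight (without signs), connected, and finite dimensional in each weight. This category is abelian, with the tensor product as direct sum \cite{Sch}, and $Q$ is an additive functor on it. We use two facts from \cite[4.4 and 7.11]{MM}. First, an object of $\mathcal H$ is a free module over each of its Hopf subalgebras. Second, by Borel's theorem, an object of $\mathcal H$ without non-zero nilpotent elements is a polynomial algebra.

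The following proposition is in the spirit of Goerss's splitting results for simplicial algebras \cite{G}. We give a direct proof.

\begin{prop}\label{free}
Let $R$ be a simplicial object of $\mathcal H$ such that $R_0=k$ and each $R_i$ is a polynomial algebra. Choose a basis $(\xi)$ of $\pi_*QR$ which is homogeneous for degree and weight. Then there is a weight preserving weak equivalence
\[
S^*(Y)\to R,\qquad Y=\bigoplus_\xi\tk[\bS^{\deg\xi}],
\]
where the summand indexed by $\xi$ has the weight of $\xi$.
\end{prop}

\begin{proof}
We first show that $\pi_i\ol R\to\pi_iQR$ is surjective. This is clear for $i\leq1$, since $\ol R_0=0$. Let $i\geq2$.

Let $M$ be the normalized complex of $R$ in the abelian category $\mathcal H$. Thus $M_j$ is the intersection of the Hopf kernels of the faces $\partial_1,\dots,\partial_j$, and the differential is $\partial_0$. Additive functors commute with normalization, so $QM$ is the normalized complex of $QR$. Let $J$ be the Hopf kernel of $\partial_0:M_{i-1}\to M_{i-2}$, and let $J'$ be its image. As a Hopf subalgebra of $R_{i-2}$, the algebra $J'$ is polynomial. So $M_{i-1}\to J'$ has a section as a map of graded algebras. Since $M_{i-1}$ is free over $J$, this section gives an isomorphism of algebras $J\otimes J'\cong M_{i-1}$. In particular, $QJ\to QM_{i-1}$ is injective.

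A class in $\pi_iQR$ is represented by an element $c\in\ol M_i$ such that $\partial_0c$ vanishes in $QM_{i-1}$. We have $\partial_lc=0$ for $l\geq1$, and $\partial_0c\in\ol J$. By the injectivity just proved,
\[
\partial_0c=\sum_au_av_a\qquad\text{with } u_a,v_a\in\ol J.
\]
All faces of $u_a$ and $v_a$ vanish. Since $i-1\geq1$, we can form the decomposable element
\[
c'=\sum_a(s_0u_a)(s_0v_a-s_1v_a)\in\ol R_i^{\,2}.
\]
The simplicial identities give $\partial_0c'=\sum u_av_a$ and $\partial_lc'=0$ for $l\geq1$. Hence all faces of $c-c'$ vanish, and $c-c'$ lifts the given class.

Lifting each $\xi$ to a homogeneous element all of whose faces vanish, we obtain a map $Y\to\ol R$ such that $Y\to QR$ is a weak equivalence. Extend it to a map of simplicial algebras $S^*(Y)\to R$, and filter both sides by powers of the augmentation ideal. These filtrations are finite in each weight. Since the $R_i$ are polynomial, the associated graded map is $S^*(Y)\to S^*(QR)$. It is a weak equivalence by the homotopy invariance of symmetric powers \cite{Dold}, and the proposition follows.
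\end{proof}

\subsection{Cyclic powers of spheres}

It remains to find the homotopy of the indecomposables. This is a standard type of computation with representation spheres of cyclic groups; similar ones occur in \cite{HM}.

\begin{lemma}\label{spheres}
Let $X$ be as in Theorem \ref{derived}, with $n\geq1$. Then $\pi_i(\tk[X^{\wedge N}]^{C_N})$ is one-dimensional if $n(N'-1)$ is even and $nN'\leq i\leq nN$. It is zero otherwise.
\end{lemma}

\begin{proof}
Write $N=N'p^v$. For $0\leq j\leq v$, let $Y_j\cong X^{\wedge N'p^j}$ be the set of fixed points in $X^{\wedge N}$ of the subgroup of order $p^{v-j}$, and let $Y_{-1}=*$. The group $C_N$ acts on $Y_j$ through its quotient $G_j$ of order $N'p^j$.

The invariants have a basis of orbit sums. Suppose that a simplicial operator takes a simplex $\tau$ to $\tau'\neq *$. It then takes the orbit sum of $\tau$ to the orbit sum of $\tau'$ multiplied by the index of the stabilizer of $\tau$ in that of $\tau'$. This index is divisible by $p$ if $\tau\in Y_j\setminus Y_{j-1}$ and $\tau'\in Y_{j-1}$. We thus have a decomposition of simplicial vector spaces
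\[
\tk[X^{\wedge N}]^{C_N}=\bigoplus_{j=0}^vD_j,\qquad D_j=\tk[Y_j/Y_{j-1}]^{G_j}.
\]
The stabilizers in $G_j$ of the simplices of $Y_j\setminus Y_{j-1}$ have order prime to $p$. So $\tk[Y_j/Y_{j-1}]$ consists of projective $kG_j$-modules, and the norm identifies its coinvariants with its invariants. Therefore $\pi_*D_j$ is the hyperhomology of $G_j$ with coefficients in the reduced chains of $Y_j/Y_{j-1}$.

The reduced homology of $Y_j$ is one-dimensional, in degree $nN'p^j$. The cyclic permutation acts on it by the sign $(-1)^{n(N'p^j-1)}$, which is equal in $k$ to $(-1)^{n(N'-1)}$. If $n(N'-1)$ is odd, then $N'$ is even, $p$ is odd, and this character is non-trivial. The homology of a cyclic group with coefficients in a non-trivial character is zero, so all the $\pi_*D_j$ vanish.

Assume that $n(N'-1)$ is even. Then $\pi_*D_0$ is $k$, in degree $nN'$. For $j\geq1$, put $a=nN'p^{j-1}$ and $b=nN'p^j$. The pair $(Y_j,Y_{j-1})$ gives a long exact sequence
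\[
\cdots\to\pi_{i+1}D_j\to\coh_{i-a}(G_j,k)\xrightarrow{\phi_i}\coh_{i-b}(G_j,k)\to\pi_iD_j\to\cdots .
\]
The homology of $G_j$ is one-dimensional in each non-negative degree. Since $Y_j$ has dimension $b$, we have $\pi_iD_j=0$ for $i>b$. So $\phi_i$ is injective, hence bijective, for $i\geq b$. It follows that $\pi_iD_j$ is $k$ for $a<i\leq b$ and is zero otherwise. Summing over $j$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{derived}}

If $n=0$, then $\cO(\tk[X])$ is the constant polynomial algebra with one generator in each positive weight, and $\Pi_0=\prod_N(1-x^N)^{-1}$.

If $n\geq1$, then $X$ has a single vertex, so $R=\cO(\tk[X])$ satisfies the hypotheses of Proposition \ref{free}. By Lemmas \ref{indec} and \ref{spheres}, $\pi_*QR$ has one basis element of degree $i$ and weight $N$ for each pair $(N,i)$ appearing in (\ref{Pi}). By the Eilenberg--Zilber and K\"unneth theorems, each such element contributes the factor $P_i(y,x^N)$ to the Poincar\'e series of $\pi_*S^*(Y)\cong\pi_*R$. \qed

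\section{Computations for symmetric, exterior and divided powers}

Let each of $F_1,\dots,F_c$ be one of the symbols $S$, $\Lambda$, $\Gamma$, and put $n_\alpha=0,1,2$ according as $F_\alpha=S,\Lambda,\Gamma$. For $\bd=(d_1,\dots,d_c)$, we write
\[
F^\bd=F_1^{d_1}\otimes\cdots\otimes F_c^{d_c},\qquad x^\bd=x_1^{d_1}\cdots x_c^{d_c}.
\]
A \emph{letter} is a triple of integers $\ell=(\alpha,b,h)$ with $1\leq\alpha\leq c$ and $b,h\geq0$. We call $h$ its \emph{height}, and we attach to it a dimension and a monomial:
\[
n(\ell)=n_\alpha,\qquad\mu(\ell)=(x_\alpha t^{n_\alpha+2b})^{q^h}.
\]
For a necklace of letters $w=\ell_1\cdots\ell_m$, we put $n(w)=\sum_jn(\ell_j)$ and $\mu(w)=\prod_j\mu(\ell_j)$.

\begin{thm}\label{series}
\textup{(a)} For any finite field $k$ with $q$ elements,
\[
\sum_{s,\bd}\dim\coh^s(\GL(k),F^\bd(\gl))\,t^sx^\bd=\prod_w\Pi_{n(w)}\bigl(t^{-1},\mu(w)\bigr),
\]
where $w$ runs over the primitive necklaces of letters which contain a letter of height $0$.

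\textup{(b)} For any field $k$ of characteristic $p$ and any integer $r\geq0$,
\[
\sum_{s,\bd}\dim\coh^s_\Po(\GL,(F^\bd)^{(r)})\,t^sx^\bd=\prod_w\Pi_{n(w)}\bigl(t^{-1},\mu(w)\bigr),
\]
where $w$ runs over the primitive necklaces in the letters $(\alpha,b,0)$ with $b<p^r$.
\end{thm}

Every monomial $y^ax^m$ of $\Pi_n$ satisfies $a\leq nm$. The factors above are therefore power series in $t$ and the $x_\alpha$, and only finitely many of them affect a given coefficient.

For the proof, we need to evaluate $\cO$ on a wedge of spheres.

\begin{lemma}\label{wedge}
Let $L$ be a set. For each primitive necklace $w$ in $L$, fix a word $\ell_1\cdots\ell_m$ representing it.

\textup{(a)} Let $L'=\coprod_{\ell\in L}L'_\ell$, and put $L'_w=L'_{\ell_1}\times\cdots\times L'_{\ell_m}$. Concatenation is a bijection from the disjoint union over $w$ of the sets of primitive necklaces in $L'_w$ to the set of primitive necklaces in $L'$.

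\textup{(b)} Let $X=\bigvee_{\ell\in L}X_\ell$ be a finite pointed set, and put $X_w=X_{\ell_1}\wedge\cdots\wedge X_{\ell_m}$. There is an isomorphism
\[
\bigotimes_w\cO(\tk[X_w])\cong\cO(\tk[X])
\]
which is natural in the $X_\ell$ and respects the degree in each $\tk[X_\ell]$.
\end{lemma}

\begin{proof}
The image in $L$ of a necklace $u$ in $L'$ is a power of a unique primitive necklace $w$. Since $\ell_1\cdots\ell_m$ differs from its non-trivial rotations, $u$ can be cut in exactly one way into blocks lying over this word, and any rotation preserving $u$ permutes the blocks. This proves (a).

For (b), substitute for the matrix indexed by $(\xi_1,\dots,\xi_m)\in X_w$ the product of the matrices indexed by $\xi_1,\dots,\xi_m$. This defines a natural map of algebras. By (a), it is a bijection on the generators of Theorem \ref{donkin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
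Consider the simplicial vector space $U=\bigoplus_\alpha\tk[\bS^{n_\alpha}]$. For a strict polynomial functor $\Phi$, let $\Phi(U)_\bd$ be the component of $\Phi(U)$ which has degree $d_\alpha$ in the $\alpha$-th summand for every $\alpha$. Put $d=\sum d_\alpha$ and $D=\sum n_\alpha d_\alpha$. We claim that, for $\Phi$ in $\Po_d$,
\begin{equation}\label{decalage}
\Ext^i_\Po((F^\bd)^\#,\Phi)\cong\pi_{D-i}\,\Phi(U)_\bd .
\end{equation}

We use the simplicial form of the bar resolutions of \cite{Tot} and \cite{T2}. Let $J_\bullet$ be the normalized complex of
\[
S^d(U\otimes-)_\bd=\bigotimes_\alpha S^{d_\alpha}(\tk[\bS^{n_\alpha}]\otimes-).
\]
Its terms are injective in $\Po_d$. They vanish above degree $D$, since $J_\bullet$ is a quotient of the normalized chains, with coefficients in $\otimes^d$, of a simplicial set of dimension $D$. The d\'ecalage isomorphisms (\cite[I.4.3.2.1]{I}; see \cite{T4} for strict polynomial functors) assert that the homotopy of $S^{d_\alpha}(\tk[\bS^{n_\alpha}]\otimes-)$ is $F_\alpha^{d_\alpha}$, concentrated in degree $n_\alpha d_\alpha$. Hence $J_D\to J_{D-1}\to\cdots$ is an injective resolution of $F^\bd$. Its dual is a projective resolution of $(F^\bd)^\#$, and (\ref{decalage}) follows from (\ref{yoneda}).

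By Theorem \ref{main} and (\ref{decalage}), the series in (a) is the Poincar\'e series of $\pi_*\cO_q(E_\infty\otimes U)$, provided that a class of homotopical degree $a$, internal degree $j$ and multidegree $\bd$ is counted by the monomial
\[
t^{-a}\cdot t^j\prod_\alpha(x_\alpha t^{n_\alpha})^{d_\alpha}.
\]
(For $\bd=0$, both sides are $k$ in degree $0$, by Theorem \ref{ff}.)

The simplicial vector space $(E_\infty\otimes U)^{(he)}$ is the direct sum of one copy of $\tk[\bS^{n(\ell)}]$ for each letter $\ell$ of height $h$. The internal degree and multidegree of this copy are recorded by $\mu(\ell)$. Therefore $(E_\infty\otimes U)^{[\bh]}$ is obtained by applying $\tk[-]$ to a wedge of smash products of spheres, indexed by the words of letters with heights $h_1,\dots,h_m$. Only finitely many of these matter in a given internal degree, so Lemma \ref{wedge}(b) applies to each factor $\cO((E_\infty\otimes U)^{[\bh]})$. Lemma \ref{wedge}(a), applied to the partition of the letters by height, lets us write the result as
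\[
\cO_q(E_\infty\otimes U)\cong\bigotimes_{w=\ell_1\cdots\ell_m}\cO\bigl(\tk[\bS^{n(\ell_1)}\wedge\cdots\wedge\bS^{n(\ell_m)}]\bigr).
\]
Here $w$ runs over the primitive necklaces containing a letter of height $0$, and the component of weight $\nu$ of the factor indexed by $w$ is counted by $\mu(w)^\nu$. Theorem \ref{derived} and the K\"unneth theorem give (a).

For (b), we may assume that $k=\bF_p$ by base change. The argument is then the same, with Corollary \ref{rational} in place of Theorem \ref{main}.
\end{proof}

\section{Consequences for finite groups and Schur algebras}

Taking $F_1=\Lambda$ and $F_2=S$ in Theorem \ref{series}(a) gives the Poincar\'e series of $\coh^*(\GL(k),\Lambda^*(\gl)\otimes S^*(\gl))$. For $k=\bF_p$ with $p$ odd, the substitution $x_1=x$, $x_2=x^2$ gives that of the whole stable second page of the Hochschild--Serre spectral sequence of $\GL(\Z/p^2\Z)\to\GL(\bF_p)$, as described in \cite[\S8]{FF}. For $p=2$, that page is the case $q=2$, $c=1$ of the following corollary.

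\begin{cor}\label{symmetric}
Let $k$ be a finite field with $q$ elements. The Poincar\'e series of $\coh^*(\GL(k),S^*(\gl)^{\otimes c})$ equals
\[
\prod_{N\geq1,\ q\nmid N}\Bigl(1-\sum_{h\geq0}\frac{x_1^{Nq^h}+\cdots+x_c^{Nq^h}}{1-t^{2Nq^h}}\Bigr)^{-1}.
\]
In particular, this cohomology vanishes in odd degrees.
\end{cor}

\begin{proof}
Here all the $n(w)$ are zero, so the series is $\prod_N\prod_w(1-\mu(w)^N)^{-1}$. For any alphabet, unique factorization into Lyndon words gives
\[
\prod_w(1-\mu(w)^N)=1-\sum_\ell\mu(\ell)^N,
\]
the product being over all primitive necklaces. Let $\psi_N$ be the sum of the $\mu(\ell)^N$ over all letters. The sum over the letters of positive height is then $\psi_{Nq}$. The series is thus $\prod_N(1-\psi_{Nq})/(1-\psi_N)=\prod_{q\nmid N}(1-\psi_N)^{-1}$.
\end{proof}

The first dependence on $q$, and not merely on $p$, occurs in degree $3$. Extracting the coefficient of $x_1^3$ in Theorem \ref{series}(a) gives the following values.

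\begin{cor}\label{three}
Put $u_j=(1-t^{2j})^{-1}$. For $A=S^3,\Lambda^3,\Gamma^3$, the Poincar\'e series of $\coh^*(\GL(\bF_q),A(\gl))$ equals $u_1^3+\beta\,u_1u_2+\gamma\,u_3$, where $(\beta,\gamma)$ is given by the table:
\[
\begin{array}{l|c|c|c}
 & S^3 & \Lambda^3 & \Gamma^3\\ \hline
q=2 & (2,\ 1) & (2t,\ 1) & (1+t+2t^2,\ 1)\\
p=2,\ q>2 & (1,\ 1) & (t,\ 1) & (1+t+t^2,\ 1)\\
p=3 & (1,\ 1) & (-1,\ 1+t+t^2) & (1,\ 1+t+t^2+t^3+t^4)\\
p>3 & (1,\ 1) & (-1,\ 1) & (1,\ 1)
\end{array}
\]
\end{cor}

\begin{rem}
For $d=p=2$, Theorem \ref{series}(b) reproduces the series of \cite[Theorem 5.1]{FF}. Our formulas differ from three other statements in the literature, for the following reasons.
\begin{itemize}
\item The last row of the table differs from \cite[Propositions 1.9 and 8.7]{FF}. The computation there treats the square of the transitive $\mathfrak S_3$-set with three elements as three orbits of size $3$, whereas its orbits have sizes $3$ and $6$.
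\item For $q=2$, Corollary \ref{symmetric} gives $\dim\coh^0(\GL(k),S^2(\gl)\otimes\gl)=5$, whereas \cite[Corollary 8.6]{FF} gives $4$. The additional invariant of a pair of matrices is $\sum_{i,j}x_{ij}^2y_{ji}$.
\item By Theorem \ref{series}(b), the series for $\Gamma^{p(r)}$ exceeds the series for $S^{p(r)}$ by $(t+t^2+\cdots+t^{2p-2})(1-t^{2p^{r+1}})/(1-t^{2p})$. A different formula is announced without proof in the arXiv version of \cite{T1}. For $p=2$, that formula also disagrees with \cite[Theorem 5.1]{FF}.
\end{itemize}
\end{rem}

We conclude with the case of one untwisted divided power. It concerns the Schur algebra $S(n,d)=\Gamma^d(\gl_n)$. For earlier computations of Hochschild cohomology in this area, see \cite{MT} on blocks of polynomial representations of $\GL_2$, and \cite{Ts} on quantum Schur algebras.

\begin{cor}
Let $k$ be a field of characteristic $p$, and let $n\geq d$. The dimension of the Hochschild cohomology group $\mathrm{HH}^s(S(n,d))$ is the coefficient of $t^sx^d$ in
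\[
\prod_{N\geq1}\ \prod_{i=2N'}^{2N}P_i\bigl(t^{-1},t^{2N}x^N\bigr).
\]
\end{cor}

\begin{proof}
By \cite[3.2]{FS}, applied in each variable, evaluation at $(k^n,k^n)$ is an equivalence from bifunctors of bidegree $(d,d)$ to finite dimensional $S(n,d)$-bimodules. It takes $\Gamma^d\gl$ to the regular bimodule. Hence $\mathrm{HH}^*(S(n,d))\cong\coh^*_\Po(\GL,\Gamma^d)$. Apply Theorem \ref{series}(b) with $c=1$, $F_1=\Gamma$ and $r=0$. There is a single letter, hence a single primitive necklace, and the series is $\Pi_2(t^{-1},t^2x)$.
\end{proof}

\end{document}
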